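\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}
\newcommand{\Ro}{R_{\mathrm{out}}}

\begin{document}

\title{The region of system size stochastic resonance in slowly driven arrays of globally coupled bistable elements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The signal-to-noise ratio of an array of $N$ globally coupled bistable units can depend nonmonotonically on $N$. Simulations have suggested that this requires strong coupling and weak noise. We locate the effect analytically for a rectangular force of finite amplitude $A$ and low frequency $\Omega$, without using linear response or a closure approximation. The boundary is the mean-field spinodal amplitude $A_s$. Above it, the signal-to-noise ratio is asymptotically proportional to $N$. Below it, we prove a closed asymptotic formula, according to which the ratio falls to a value of order $\Omega$ at $N\approx\ln(1/\Omega)/B$, where $B$ is a free energy barrier, and later resumes its linear growth. A second threshold decides whether the preceding maximum stays at bounded $N$ or moves out as $\ln(1/\Omega)/2B$. Both cases occur for every positive coupling.
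\end{abstract}

\maketitle

\section{Introduction}

Noise can help a nonlinear system to follow a periodic signal. This effect, stochastic resonance (SR), is well understood for a single bistable unit \cite{GHJM}. Arrays of coupled units offer further control parameters, and their response can be much stronger than that of an isolated element \cite{JBPM,CGM06}.

One such parameter is the number of units $N$, which sets the size of the collective fluctuations. Pikovsky, Zaikin and de la Casa \cite{PZC} found that the linear response of a bistable array peaks at a finite $N$. The effect is known as system size stochastic resonance (SSSR), and it has counterparts in extended media, excitable systems and opinion dynamics \cite{HIW,TMG,TT}.

G\'omez-Ord\'o\~nez, Casado and Morillo \cite{GCM} asked in which region of parameter space the signal-to-noise ratio $\Ro$ of the Desai--Zwanzig array \cite{DZ} shows SSSR. They simulated four combinations of coupling and noise at one amplitude and one frequency, and saw the effect only for strong coupling and low noise. Earlier, Pikovsky et al.\ had observed that large amplitudes remove the maximum, and Cubero \cite{Cubero} had argued that it can appear only if the force is subthreshold for the collective dynamics. These arguments rest on simulations and on approximate reduced equations. Rigorous work on relaxation and metastability in mean-field diffusions \cite{BM,BBD,Mon,SWang,Ban} deals with undriven systems. To our knowledge, neither the boundary of the resonant region nor the curve $\Ro(N)$ at finite amplitude has been derived from the $N$-unit dynamics.

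In this paper we obtain both for slow rectangular driving, at any positive coupling and noise strength. Theorem~\ref{thm1} shows that $\Ro/N$ has a positive limit when $A$ exceeds the spinodal amplitude $A_s$. Theorem~\ref{thm2} gives $\Ro$, with vanishing relative error, when $0<A<A_s$. It implies that enlarging the array then lowers $\Ro$ by a factor of order at least $1/\Omega$. The interwell part of our formula has the form known from the two-state theory of Ref.~\cite{two}, and adding intrawell to interwell noise is customary in linear response \cite{Dyk}. Here that structure is proved for the full array, in a limit in which the dimension diverges at fixed noise.

Section~\ref{model} defines the model and the thresholds. Section~\ref{reduced} contains the estimates that take the place of an effective Langevin equation. The main results are proved and discussed in Section~\ref{results}, and Section~\ref{concl} collects our conclusions.

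\section{The model}
\label{model}

The state $X_t=(x_1,\ldots,x_N)$ obeys
\begin{equation}
\dot x_i=-W'(x_i)+\theta S+F(t)+\sqrt{2D}\,\xi_i(t),\qquad
W(x)=\frac{x^4}{4}+\frac{\theta-1}{2}x^2 ,
\label{lang}
\end{equation}
where $\theta,D>0$, the $\xi_i$ are independent standard white noises, and $S=N^{-1}\sum_jx_j$ is the collective variable. This is the model of Ref.~\cite{GCM}. The force has period $T=2\pi/\Omega$. It equals $A>0$ on $[0,T/2)$ and $-A$ on $[T/2,T)$.

In the long time periodic regime, let
\begin{equation}
M=\frac1T\int_0^Te^{i\Omega t}\langle S(t)\rangle_\infty\,dt,\qquad
Q=\lim_{t\to\infty}\frac1t\,\mathrm{Var}\int_0^te^{i\Omega u}S(u)\,du .
\end{equation}
The power spectrum of $S$ has a peak of weight $2\pi|M|^2$ at $\Omega$, on an incoherent background of height $Q$. The quantifier of Ref.~\cite{GCM} is therefore
\begin{equation}
\Ro=2\pi|M|^2/Q .
\end{equation}

We write $\bar\varphi=N^{-1}\sum_i\varphi(x_i)$, and $\mu(\phi)$ for the integral of $\phi$ against a measure $\mu$. The positive constants $c,C$ do not depend on $N$, $\Omega$ or the initial state. The sign $\asymp$ means equality up to such constants, and $\sim$ means that the ratio tends to one.

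The results are expressed through a single unit in a constant field $h$, with density
\begin{equation}
\rho_h(x)=z(h)^{-1}e^{[hx-W(x)]/D}
\end{equation}
and mean $m(h)$. Since $W$ is even and $W'$ is convex on $[0,\infty)$, the GHS inequality \cite{EMN} says that the odd function $m$ is concave for $h\ge0$. It is also analytic and grows like $h^{1/3}$, so $m'$ decreases strictly to zero on $(0,\infty)$. The spinodal amplitude is
\begin{equation}
A_s=\max_{h\ge0}\,[\theta m(h)-h].
\label{As}
\end{equation}
It is positive exactly when $\theta m'(0)>1$, that is, in the ordered phase $D<D_c(\theta)$ \cite{DZ,Daw}.

The mean-field states at constant force $A$ solve $h=A+\theta m(h)$. They are the critical points of
\begin{equation}
f(h)=\frac{(h-A)^2}{2\theta D}-\ln z(h),\qquad f(-h)=f(h)+\frac{2Ah}{\theta D}.
\label{f}
\end{equation}
For $A>A_s$ there is one, $h_+>0$. For $0<A<A_s$ there are three, with $h_-<h_0<0$ and $-h_-<h_+$. All are nondegenerate, and $\alpha_\pm=1-\theta m'(h_\pm)>0$. We put $m_j=m(h_j)$, and in the bistable case
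\begin{equation}
B=f(h_0)-f(h_-),\quad \Delta=f(h_-)-f(h_+),\quad
a=m_+-m_-,\quad b=\tfrac12(m_++m_-).
\end{equation}
These four numbers are positive. The difference $\Delta-B$ is negative as $A\to0$ and positive as $A\to A_s$. Its derivative with respect to $A$ is $(m_++m_0-2m_-)/D>0$. Hence $\Delta=B$ at exactly one amplitude $A_*\in(0,A_s)$.

Finally, for $h=h_\pm$ define
\begin{equation}
k_\pm(x)=\frac{1}{D\rho_h(x)}\int_x^\infty(y-m_\pm)\rho_h(y)\,dy,\qquad
q_\pm=\frac{2D\,\rho_h(k_\pm^2)}{\alpha_\pm^2}.
\label{k}
\end{equation}
The function $k_\pm$ is positive. By Laplace's method, $k_\pm=O(x^{-2})$ and $k_\pm'=O(|x|^{-3})$ at infinity. It satisfies
\begin{equation}
Dk_\pm'+(h_\pm-W')k_\pm=-(x-m_\pm),\qquad \rho_{h_\pm}(k_\pm)=m'(h_\pm).
\label{keq}
\end{equation}

\section{Reduced dynamics for $S(t)$}
\label{reduced}

\subsection{General estimates}

Let $L$, $P_t$ and $\mu$ be the generator, the semigroup and the Gibbs measure at constant force $+A$.

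A perturbation $v$ of a trajectory obeys
\begin{equation}
\dot v_j=-W''(x_j)v_j+\theta\sigma/N,\qquad \sigma=\sum_jv_j .
\label{tan}
\end{equation}
Nonnegative perturbations stay nonnegative, and for them $\dot\sigma\le\sigma$. Likewise, two solutions with the same noise stay ordered if their initial states and forces are ordered.

Put $y=|x|^2/N$. For $K>0$ and either sign of the force, a direct calculation gives $Le^{KNy}\le KNe^{KNy}(C_K-y^2/2)$. By Jensen's inequality, $s=(KN)^{-1}\ln\langle e^{KNy}\rangle$ then obeys $\dot s\le C_K-s^2/2$. Thus
\begin{equation}
\sup_x\langle e^{K|X_t|^2}\rangle_x\le e^{C_KN(1+1/t)},\qquad
\sup_x\langle|S(t)|\rangle_x\le C(1+t^{-1/2}).
\label{mom}
\end{equation}

The Hessian of the total potential is at least $-1$. Wang's Harnack inequality \cite{Wang} therefore gives $|P_1\phi(x)|^2\le e^{C|x-x'|^2}P_1\phi^2(x')$. Following Ref.~\cite{RW}, integrate over $x'$ in a ball $|x'|^2\le CN$ of $\mu$-measure at least $1/2$, and then apply $P_1$ and Eq.~(\ref{mom}). The result is
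\begin{equation}
\|P_2\phi\|_\infty\le e^{CN}\|\phi\|_{L^2(\mu)}.
\label{ultra}
\end{equation}
Hence $-L$ has discrete spectrum. Moreover, the part of the transition density (relative to $\mu$) that comes from eigenvalues $\ge\lambda'$ is at most $e^{CN-\lambda'(t-4)}$ for $t\ge4$.

We next reduce $\Ro$ to a single half period. Write $\check\phi(x)=\phi(-x)$, and let $\varrho_t$ be the law of $X_t$ in the periodic regime. The states $(-1)^nX_{nT/2}$ form a homogeneous Markov chain with kernel $\phi\mapsto P_{T/2}\check\phi$. By Eq.~(\ref{mom}) and ellipticity, this chain satisfies Doeblin's condition. So $\varrho_0$ is the mirror image of $\varrho_{T/2}$, and the Poisson equation
\begin{equation}
\Gamma=\int_0^{T/2}e^{i\Omega t}P_tS\,dt+P_{T/2}\check\Gamma-\frac{TM}{2}
\label{poisson}
\end{equation}
has a bounded solution. Set
\begin{equation}
Y=\int_0^{T/2}e^{i\Omega t}S(X_t)\,dt+\check\Gamma(X_{T/2}),\qquad Z=Y-\langle Y|X_0\rangle .
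\end{equation}
Both $e^{i\Omega t}$ and $S$ change sign under the half-period symmetry. Up to bounded terms, the centered integral of $e^{i\Omega t}S$ is therefore a sum of stationary martingale increments distributed as $Z$. This gives
\begin{equation}
Q=\frac2T\langle|Z|^2\rangle,\qquad M=\frac2T\int_0^{T/2}e^{i\Omega t}\varrho_t(S)\,dt .
\label{half}
\end{equation}

For a function $G$, let $\mathcal M^G$ be the martingale part of $G(X_t)$. Its quadratic variation grows at rate $2D|\nabla G|^2$. Integration by parts gives
\begin{equation}
\int_0^{T/2}e^{i\Omega t}(-LG)(X_t)\,dt=\int_0^{T/2}e^{i\Omega t}d\mathcal M^G_t+O(\|G\|_\infty).
\label{parts}
\end{equation}
As a first application, fix $N$ and let $\Omega\to0$. By Eq.~(\ref{ultra}), $G=\int_0^\infty P_t[S-\mu(S)]\,dt$ is bounded, and so is the oscillation of $\Gamma$. Equations (\ref{half}) and (\ref{parts}) yield
\begin{equation}
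\lim_{\Omega\to0}\Ro=\frac{4\mu(S)^2}{\pi D\,\mu(|\nabla G|^2)}\in(0,\infty)\qquad(N\text{ fixed}).
\label{fixedN}
\end{equation}

\subsection{One stable state}

In this subsection $A>A_s$.

\begin{lemma}\label{lln}
Let the force be $+A$, let $\varphi$ be Lipschitz and let $\epsilon>0$. There is a time $t_0$ such that
\[
\lim_{N\to\infty}\ \sup_{t\ge t_0}\ \sup_x\big\langle\big(|\bar\varphi(X_t)-\rho_{h_+}(\varphi)|-\epsilon\big)_+\big\rangle_x=0 .
\]
\end{lemma}

\pf By the Markov property, $\sup_xP_t\phi$ is nonincreasing in $t$ for every $\phi$. By Eq.~(\ref{tan}), $|\partial_iP_t\bar\varphi|\le Ce^t/N$, so $\mathrm{Var}_x\,\bar\varphi(X_t)\le Cte^{2t}/N$. It is therefore enough to control the mean of $\bar\varphi$ at one time.

Let $s^*=\inf_t\limsup_N\sup_xP_tS$, which is finite by Eq.~(\ref{mom}), and take $s>s^*$. After some time $t_1$, $\langle(S-s)_+\rangle_x$ tends to zero uniformly as $N\to\infty$. At time $t_1$, start independent units $y_i$ from $x_i(t_1)$, with the same noises, in the constant field $A+\theta s$. Since $W''\ge-1$,
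\[
\frac{d}{dt}(x_i-y_i)_+\le(x_i-y_i)_++\theta(S-s)_+ .
\]
A single unit equilibrates uniformly in its initial point, by the argument leading to Eq.~(\ref{ultra}). Hence, for increasing Lipschitz $\varphi$,
\[
\inf_t\limsup_N\sup_xP_t\bar\varphi\le\rho_{A+\theta s}(\varphi).
\]
Taking $\varphi(x)=x$ and $s\downarrow s^*$ gives $s^*\le m(A+\theta s^*)$. The mean-field root is unique, so $s^*\le m_+$, and the right side above may be replaced by $\rho_{h_+}(\varphi)$. The lower bound follows in the same way. Every Lipschitz function is a difference of two increasing ones. \done

The next proof measures perturbations with a weight taken from a one-unit Poisson equation, a device used in Ref.~\cite{LWZ}.

\begin{lemma}\label{contr}
For large $N$ and small $\Omega$, a nonnegative perturbation made at time $u$ in any state satisfies $\langle\sigma(t)\rangle\le Ce^{-c(t-u)}\sigma(u)$ under the periodic force.
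\end{lemma}

\pf First let the force be $+A$, with $u=0$ and $\sigma(0)=1$. Put
\[
\Phi=\sum_jk_+(x_j)v_j,\qquad \delta=|S-m_+|+|\bar k_+-m'(h_+)| .
\]
Differentiating Eq.~(\ref{keq}) gives $Dk_+''+(h_+-W')k_+'-W''k_+=-1$. By It\^o's formula the drift of $\Phi$ is $-(1-\theta\bar k_+)\sigma+\theta(S-m_+)\sum_jk_+'(x_j)v_j$. Thus
\begin{equation}
\Big|\frac{d}{dt}\langle\Phi\rangle+\alpha_+\langle\sigma\rangle\Big|\le C\langle\delta\,\sigma\rangle .
\label{Phi}
\end{equation}
The quantity $\Psi=\Phi+\alpha_+\sigma/4$ is comparable to $\sigma$. For a small fixed $\epsilon$ it satisfies
\[
\frac{d}{dt}\langle\Psi\rangle\le-\frac{\alpha_+}{2}\langle\sigma\rangle+Ce^t\langle(\delta-\epsilon)_+\rangle .
\]
Lemma~\ref{lln} now gives $\langle\sigma(t)\rangle\le Ce^{t_0-c(t-t_0)}+o(1)e^t$ for $t\ge t_0$, as $N\to\infty$. So there is a time $t_2$ with $\langle\sigma(t_2)\rangle\le1/2$ for all large $N$ and all initial states. The same holds for the force $-A$.

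Under the periodic force, $[u,t]$ splits into at most $2(t-u)/T+2$ intervals of constant force. Divide each into blocks of length $t_2$ and a shorter remainder. The Markov property gives
\[
\langle\sigma(t)\rangle\le2^{-(t-u)/t_2}\,(2e^{t_2})^{2(t-u)/T+2}\,\sigma(u),
\]
which proves the claim for large $T$. \done

\subsection{Two stable states}

Now let $0<A<A_s$, with constant force $+A$ and $N$ large. Let $I_-$ be the indicator of the metastable well $\{S<m_0\}$, and let $I_+=1-I_-$. Let $\mu_\pm$ be $\mu$ conditioned on the corresponding well, put $p=\mu(I_-)$, and let $\lambda$ be the smallest positive eigenvalue of $-L$. The following proof uses the measure decomposition of Refs.~\cite{BB,BBD}.

\begin{lemma}\label{spec}
We have $p\asymp e^{-N\Delta}$ and $\lambda\asymp e^{-NB}$, and all higher eigenvalues exceed a constant $c$. For Lipschitz $\varphi$ and $t\ge0$,
\begin{equation}
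\mu_\pm\big(|\bar\varphi-\rho_{h_\pm}(\varphi)|^4\big)\le CN^{-2},\qquad
\mu(I_+P_tI_-)\le Cp\lambda(1+t).
\label{conc}
\end{equation}
\end{lemma}

\pf A Gaussian integral linearizes the interaction and represents $\mu$ as the marginal of a joint law of $(x,h)$. The field $h$ has law $\nu\propto e^{-Nf(h)}dh$. Given $h$, the units are independent with density $\rho_h$. Given $x$, the field is Gaussian with mean $A+\theta S$ and variance $\theta D/N$. Write $\hat\phi(h)=\rho_h^{\otimes N}(\phi)$.

On each of the four intervals where $f$ is monotone, nondegeneracy gives $|f(h)-f(h')|\ge c(h-h')^2$. The integral of $e^{\pm Nf}$ over an interval is thus at most $CN^{-1/2}$ times the supremum of the integrand. Completing the square, we find for $\phi\ge0$ and each critical point $h_j$
\begin{equation}
\mu\big(\phi\,e^{-N\theta(S-m_j)^2/2D}\big)\asymp e^{-N[f(h_j)-f(h_+)]}\,\hat\phi(h_j).
\label{tilt}
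\end{equation}
Taking $h_j=h_-$ and $\phi=I_-$ gives $p\ge ce^{-N\Delta}$.

Given $x$ in either well, $h$ lies on the corresponding side of $h_0$ with probability at least $1/2$. Hence
\begin{equation}
\mu(\phi I_\pm)\le2\int_{\pm(h-h_0)>0}\hat\phi\,d\nu\qquad(\phi\ge0).
\label{side}
\end{equation}
In particular $p\asymp\nu(h<h_0)\asymp e^{-N\Delta}$.

Since $W$ is a bounded perturbation of a uniformly convex function, $\rho_h^{\otimes N}$ satisfies a Poincar\'e inequality uniformly in $h$ and $N$ \cite{BGL}. Consequently $\rho_h(\varphi)$ is Lipschitz in $h$, and the fourth central moment of $\bar\varphi$ given $h$ is $O(N^{-2})$. On each side of $h_0$, the conditional fourth moment of $h-h_\pm$ is also $O(N^{-2})$. With Eq.~(\ref{side}), this proves the first bound in Eq.~(\ref{conc}).

Let $\psi$ equal $I_-$ outside the strip $m_0-N^{-1/2}<S<m_0$, and be linear in $S$ inside it, so that $|\nabla\psi|=1$ there. By Eq.~(\ref{tilt}) at $h_0$, the strip has measure at most $Cpe^{-NB}$. The Rayleigh quotient of $\psi-\mu(\psi)$ gives $\lambda\le Ce^{-NB}$. In equilibrium, $\langle[\psi(X_t)-\psi(X_0)]^2\rangle\le2tD\mu(|\nabla\psi|^2)$. Hence $\mu(I_+P_tI_-)\le Cpe^{-NB}(1+t)$.

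It remains to bound the eigenvalues from below. The derivative $\hat\phi'(h)$ is the covariance of $\phi$ and $NS/D$ given $h$. The Poincar\'e inequality therefore gives
\[
\mu(\phi^2)\le C\mu(|\nabla\phi|^2)+\nu(\hat\phi^2),\qquad
\nu(\hat\phi'^2)\le CN\mu(|\nabla\phi|^2).
\]
Hardy's inequality \cite{Muck} states that, if $g$ vanishes at the end $h_1$ of an interval with other end $h_2$, then on that interval
\[
\int g^2d\nu\le4\sup_y\Big|\int_{h_1}^ye^{Nf}\int_y^{h_2}e^{-Nf}\Big|\ \int g'^2d\nu .
\]
If $\hat\phi(h_+)=\hat\phi(h_-)=0$, we apply it on the four intervals of monotonicity, and each supremum is at most $C/N$. If only $\hat\phi(h_+)=0$, we apply it on the two sides of $h_+$, and each supremum is at most $Ce^{NB}/N$. The min-max principle gives the stated lower bounds. \done

Put $\gamma=e^{-2N(B+\Delta)}\asymp(p\lambda)^2$. By Eq.~(\ref{ultra}) and Lemma~\ref{spec}, we can choose $\tau=KN$ with the following property: for $t\ge\tau$, the modes above the lowest two contribute at most $\gamma e^{-c(t-\tau)}$ to the transition density. Define
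\[
\eta=P_\tau I_-\in[0,1],
\]
and let $\chi$ be the projection of $\eta$ on the eigenspace of $\lambda$. Then
\begin{equation}
\chi=\eta-p+O(\gamma),\qquad
\mu\big(\eta(1-\eta)\big)\le\mu(|\eta-I_-|)\le Cp\lambda\tau ,
\label{eta}
\end{equation}
where the first relation holds uniformly in $x$. It follows that $\kappa=\mu(\chi^2)=p(1-p)+O(p\lambda\tau)$, that $\mu(\chi^3)\sim p$, and that
\begin{equation}
\chi^2=(1-2p)\chi+p(1-p)-\eta(1-\eta)+O(\gamma).
\label{chi2}
\end{equation}

By Eq.~(\ref{mom}), the region where $|S|$ exceeds a large constant contributes $O(\gamma)$ to any fixed moment of $S$ under $\mu$. We may thus treat $S$ as bounded when estimating errors. Decompose
\begin{equation}
S=\mu(S)-a_N\chi+S^\perp,\qquad G=\int_0^\infty P_tS^\perp dt ,
\label{split}
\end{equation}
with $S^\perp$ orthogonal to $1$ and $\chi$. Equations (\ref{conc}) and (\ref{eta}) give $a_N=\mu_+(S)-\mu_-(S)+O(\lambda\tau)\to a$. By Eq.~(\ref{mom}) and the choice of $\tau$,
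\begin{equation}
\|G\|_\infty\le\int_0^\infty\|P_tS^\perp\|_\infty\,dt\le C\tau .
\label{Gsup}
\end{equation}

Reversing the force throws the array far out of equilibrium. The next lemma shows that the array nevertheless keeps its well.

\begin{lemma}\label{switch}
The even function $\zeta=1-\eta-\check\eta$ is nonnegative, and $\mu\big((1+\eta/p)\zeta\big)\le C\lambda\tau$.
\end{lemma}

\pf By reflection, $\check\eta(x)$ is the probability that $S(\tau)>-m_0$ under the force $-A$, starting from $x$. Raising the force to $+A$ increases this probability. Since $m_0<0$, the event is disjoint from $S(\tau)<m_0$, so $\zeta\ge0$. From $\zeta\le1-\eta$ and Eq.~(\ref{eta}) we get $\mu(\eta\zeta)\le Cp\lambda\tau$.

To bound $\mu(\zeta)$, let $H(h)=1-\hat\eta(h)$. Order preservation makes $H$ increasing. Since $\zeta$ is even, $\hat\zeta(h)\le H(-|h|)$. Using Eq.~(\ref{f}),
\[
\mu(\zeta)\le\nu(|h|<|h_0|)+\int_{h<h_0}H(h)\big[1+e^{-2NAh/\theta D}\big]d\nu .
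\]
The first term is at most $Ce^{-NB}$, because $f$ decreases on $[h_0,h_+]$ and
\[
f(-h_0)-f(h_+)\ge f(-h_0)-f(-h_-)=B+\frac{2A(h_0-h_-)}{\theta D}>B .
\]
In the second term, the bracket is decreasing and its integral over $h<h_0$ is at most one. By Chebyshev's inequality for monotone functions, this term is at most
\[
\frac{1}{\nu(h<h_0)}\int_{h<h_0}H\,d\nu\le\frac Cp\Big[\mu\big((1-\eta)I_-\big)+\mathrm{Prob}(S\ge m_0,\ h<h_0)\Big].
\]
Given $x$ with $S\ge m_0$, the probability of $h<h_0$ is at most $e^{-N\theta(S-m_0)^2/2D}$. Equations (\ref{tilt}) and (\ref{eta}) then bound the last bracket by $Cp\lambda\tau$. \done

\begin{lemma}\label{intra}
As $N\to\infty$, $2N\mu_\pm(GS^\perp)\to q_\pm$.
\end{lemma}

\pf Start the array in $\mu_\pm$. At any time $t\le\tau$, its law is bounded by $\mu/\mu(I_\pm)$, and its mass in the other well is $O(\lambda\tau)$. The law is therefore within $O(\lambda\tau)$ of $\mu_\pm$ in total variation.

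Put $\phi_\pm=[S-\mu_\pm(S)]I_\pm$ and $\mathcal C_\pm(t)=\mu_\pm(\phi_\pm P_t\phi_\pm)$. By Eqs.~(\ref{eta}) and (\ref{split}), $\mu_\pm(|S^\perp-\phi_\pm|)=O(\lambda\tau)$. Hence
\[
\mu_\pm(GS^\perp)=\int_0^\tau\mathcal C_\pm(t)\,dt+O(\lambda\tau^2).
\]
We have $\mu(\phi_\pm)=0$, $\mu(\phi_\pm\chi)=O(p\lambda\tau)$ and $\mu_\pm(\phi_\pm^2)\le C/N$. The spectral theorem gives $0\le\mathcal C_\pm(t)\le Ce^{-ct}/N+C(\lambda\tau)^2$. With $\ell=\sqrt N$, it follows that
\begin{equation}
\mathrm{Var}\int_0^\ell S\,dt=2\ell\int_0^\tau\mathcal C_\pm(t)\,dt+O(1/N).
\label{GK}
\end{equation}

We now compute this variance directly. Let $g'=k_\pm$. Equation (\ref{keq}) gives $L\bar g=-(S-m_\pm)(1-\theta\bar k_\pm)$, so
\[
\alpha_\pm\int_0^\ell(S-m_\pm)\,dt=\mathcal M^{\bar g}_\ell+\bar g(X_0)-\bar g(X_\ell)
+\theta\int_0^\ell(S-m_\pm)[\bar k_\pm-m'(h_\pm)]\,dt .
\]
By Eq.~(\ref{conc}), the martingale has variance $\sim2D\ell\rho_{h_\pm}(k_\pm^2)/N$. The other terms have root mean square $O(N^{-1/2}+\ell/N)$, which is negligible. The left side of Eq.~(\ref{GK}) is thus $\sim\ell q_\pm/N$. \done

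\section{Asymptotic results}
\label{results}

\subsection{Suprathreshold driving}

\begin{theorem}\label{thm1}
Let $A>A_s$; in particular, any $A>0$ is allowed if $D\ge D_c$. As $N\to\infty$ and $\Omega\to0$, with no relation between the two limits,
\begin{equation}
\frac{\Ro}{N}\to r_+=\frac{8m_+^2}{\pi q_+}.
\end{equation}
Moreover, $\Ro\asymp N$ for all $N\ge1$ and all sufficiently small $\Omega$.
\end{theorem}

\pf Equations (\ref{mom}) and (\ref{half}) and Lemma~\ref{lln} give $M\to2im_+/\pi$.

For the noise, define
\[
\psi_j(u,x)=\int_u^\infty e^{i\Omega(t-u)}\langle\sigma(t)\rangle\,dt ,
\]
where the perturbation is the $j$th unit vector, applied at time $u$ in state $x$. By Lemma~\ref{contr}, $|\psi_j|\le C$. The derivative of $\langle Y|X_t,\,t\le u\rangle$ with respect to $x_j(u)$ is $e^{i\Omega u}\psi_j/N$. It\^o's isometry and Eq.~(\ref{half}) give
\begin{equation}
NQ=\frac{4D}{T}\int_0^{T/2}\frac1N\sum_j\langle|\psi_j(u,X_u)|^2\rangle\,du .
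\label{iso}
\end{equation}
Integrate Eq.~(\ref{Phi}) over $[u,u+\ell]\subset[0,T/2]$ and use Lemma~\ref{contr}:
\[
\big\langle|\alpha_+\psi_j(u,X_u)-k_+(x_j(u))|\big\rangle\le
C\Big(e^{-c\ell}+\Omega+e^{\ell}\int_u^{u+\ell}\langle\delta(X_t)\rangle\,dt\Big).
\]
Choose $\ell$ large, and then apply Lemma~\ref{lln} with $\epsilon\ell e^{\ell}$ small. The right side is then as small as we wish for $t_0\le u\le T/2-\ell$, once $N$ and $T$ are large. The excluded times are a vanishing fraction of the half period. Since $\psi_j$ is bounded, Lemma~\ref{lln} for $\varphi=k_+^2$ turns Eq.~(\ref{iso}) into $NQ\to q_+$.

The finitely many remaining sizes in the last assertion are covered by Eq.~(\ref{fixedN}). \done

Thus no resonance survives at large sizes. For every $\epsilon>0$, and all large $N$ and small $\Omega$, any array with at least $(1+\epsilon)N$ units has a larger $\Ro$ than the array with $N$ units.

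\subsection{Subthreshold driving}

\begin{theorem}\label{thm2}
Let $0<A<A_s$. As $N\to\infty$, uniformly in $0<\Omega\le N^{-4}$,
\begin{equation}
\Ro\sim\frac8\pi\,
\frac{m_+^2\lambda^2+b^2\Omega^2}
{(\lambda^2+\Omega^2)\,[(1-w)q_++wq_-]/N+a^2\lambda\,(2p+w)},
\label{main}
\end{equation}
where $w=(\Omega/\pi\lambda)\tanh(\pi\lambda/2\Omega)$. The spectral gap and the metastable weight satisfy $\lambda\asymp e^{-NB}$ and $p\asymp e^{-N\Delta}$.
\end{theorem}

\pf Note that $w\asymp\Omega/(\lambda+\Omega)$, and that
\begin{equation}
\tau^2\ll T/N,\qquad \tau\ll Tw,\qquad \tau|\lambda-i\Omega|\to0 .
\label{scales}
\end{equation}
Write $\Pi(\phi)=\mu(\phi\chi)/\kappa$ for the coefficient of $\chi$ in $\phi$. Equation (\ref{eta}) gives
\begin{equation}
|\Pi(\phi)|\le C\mu\big((1+\eta/p)|\phi|\big),\qquad \check\chi=1-2p-\chi-\zeta+O(\gamma).
\label{refl}
\end{equation}

\textit{The signal.} For $\tau\le t\le T/2$,
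\begin{equation}
\frac{d\varrho_t}{d\mu}=1+\frac{n(t)}{\kappa}\chi+O(\gamma),\qquad n(t)=\varrho_0(\chi)\,e^{-\lambda t}.
\label{law}
\end{equation}
This density is at most $C(1+\eta/p)$. By Lemma~\ref{switch} and Eq.~(\ref{eta}), $\varrho_{T/2}(\zeta)$ and $\varrho_{T/2}(\eta(1-\eta))$ are $O(\lambda\tau)$. Since $\check\eta(1-\check\eta)\le\eta(1-\eta)+\zeta$, the same is true of $\varrho_0(\eta(1-\eta))$.

The relation $\varrho_0(\chi)=\varrho_{T/2}(\check\chi)$ and Eq.~(\ref{refl}) give $n(0)(1+e^{-\lambda T/2})\to1$. Hence
\begin{equation}
\frac2T\int_\tau^{T/2}n(t)\,dt\sim w .
\label{nw}
\end{equation}
For $t\ge\tau$ we have $\varrho_t(S)=m_+-a\,n(t)+o(1)$. Equation (\ref{half}) then yields
\begin{equation}
M=\frac i\pi\Big(2b+\frac{a\lambda}{\lambda-i\Omega}\Big)+o(1),\qquad
|M|^2\sim\frac{4}{\pi^2}\,\frac{m_+^2\lambda^2+b^2\Omega^2}{\lambda^2+\Omega^2}.
\label{signal}
\end{equation}

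\textit{The Poisson equation.} Write $\Gamma=\mathrm{const}+\beta_0\chi+\Gamma^\perp$, with $\Gamma^\perp$ orthogonal to $1$ and $\chi$. Projecting Eq.~(\ref{poisson}) on the higher modes and using Eq.~(\ref{Gsup}) gives
\[
\|\Gamma^\perp\|_\infty\le C\tau+C\gamma\big(|\beta_0|+\|\Gamma^\perp\|_\infty\big).
\]
By Eq.~(\ref{refl}), therefore,
\begin{equation}
\check\Gamma=\mathrm{const}-\beta_0(\chi+\zeta)+O(\tau+\gamma|\beta_0|).
\label{Gcheck}
\end{equation}
Now apply $\Pi$ to Eq.~(\ref{poisson}). Lemma~\ref{switch} gives $\Pi(\zeta)\to0$, so
\[
\beta_0=-a_N\frac{1+e^{-\lambda T/2}}{\lambda-i\Omega}-e^{-\lambda T/2}\big[\beta_0(1+o(1))+O(\tau)\big].
\]
By Eq.~(\ref{scales}), $\beta_0\sim-a/(\lambda-i\Omega)$. In particular $\gamma|\beta_0|\to0$.

\textit{The martingale increment.} Let $\beta(t)$ solve $\dot\beta=\lambda\beta+a_Ne^{i\Omega t}$ with $\beta(T/2)=-\beta_0$. Uniformly on $[0,T/2]$,
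\[
\beta(t)=-\frac{a}{\lambda-i\Omega}\big[e^{i\Omega t}+o(1)\big].
\]
It\^o's formula gives $d(\beta\chi)=a_Ne^{i\Omega t}\chi\,dt+\beta\,d\mathcal M^\chi$. Insert Eqs.~(\ref{split}) and (\ref{Gcheck}) in $Y$, and use Eq.~(\ref{parts}):
\[
Y=\mathrm{const}+\beta(0)\chi(X_0)+\int_0^{T/2}\big(\beta\,d\mathcal M^\chi+e^{i\Omega t}d\mathcal M^G\big)-\beta_0\zeta(X_{T/2})+O(\tau).
\]
The term containing $\zeta$ has mean square $O(|\beta_0|^2\lambda\tau)$.

We may also remove the initial interval $[0,\tau]$. Indeed, $\langle(\mathcal M^G_\tau)^2\rangle\le C\tau^2$ by Eqs.~(\ref{mom}) and (\ref{Gsup}). By Eq.~(\ref{chi2}),
\[
\langle(\mathcal M^\chi_\tau)^2\rangle=\varrho_\tau(\chi^2)-\varrho_0(\chi^2)+O(\lambda\tau)
\le\varrho_0\big(\eta(1-\eta)\big)+C\lambda\tau\le C\lambda\tau .
\]
So $Z$ differs, by a term of mean square $O(\tau^2+|\beta_0|^2\lambda\tau)$, from a variable $Z_0$ with
\begin{equation}
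\langle|Z_0|^2\rangle=2D\int_\tau^{T/2}\varrho_t\big(|\beta(t)\nabla\chi+e^{i\Omega t}\nabla G|^2\big)\,dt .
\label{Z0}
\end{equation}

\textit{The noise.} Since $-L\chi=\lambda\chi$ and $-LG=S^\perp$, integration by parts gives
\begin{align*}
2D\mu(|\nabla\chi|^2)&=2\lambda\kappa, & 2D\mu(\chi|\nabla\chi|^2)&=\lambda\mu(\chi^3),\\
2D\mu(\nabla\chi\cdot\nabla G)&=0, & 2D\mu(\chi\nabla\chi\cdot\nabla G)&=\mu(\chi^2S^\perp),\\
2D\mu(|\nabla G|^2)&=2\mu(GS^\perp), & 2D\mu(\chi|\nabla G|^2)&=2\mu(\chi GS^\perp)-\lambda\mu(\chi G^2).
\end{align*}
Equation (\ref{chi2}) gives $\mu(\chi^2S^\perp)=O(p\lambda\tau)$. Equations (\ref{eta}) and (\ref{Gsup}) give $\lambda\mu(\chi G^2)=O(p\lambda\tau^2)$, as well as
\[
\mu(GS^\perp)=\mu_+(GS^\perp)+O(e^{-cN}),\qquad
\frac{\mu(\chi GS^\perp)}{\kappa}=\mu_-(GS^\perp)-\mu_+(GS^\perp)+O(e^{-cN}).
\]
With Eq.~(\ref{law}) and Lemma~\ref{intra}, the three contributions to Eq.~(\ref{Z0}) are determined by
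\begin{align*}
2D\varrho_t(|\nabla\chi|^2)&\sim\lambda\,[2p+n(t)],\\
2D\varrho_t(|\nabla G|^2)&=\big[q_++n(t)(q_--q_+)+o(1)\big]/N,\\
2D\varrho_t(\nabla\chi\cdot\nabla G)&=O\big(n(t)\lambda\tau+\gamma\big).
\end{align*}
The cross term is negligible, because $\tau\ll|\beta_0|$ and $\gamma\ll\lambda p$. Integrating with Eq.~(\ref{nw}), we obtain
\begin{equation}
\frac2T\langle|Z_0|^2\rangle\sim\frac{(1-w)q_++wq_-}{N}+\frac{a^2\lambda(2p+w)}{\lambda^2+\Omega^2}.
\label{noise}
\end{equation}
By Eq.~(\ref{scales}), $\tau^2+|\beta_0|^2\lambda\tau\ll\langle|Z_0|^2\rangle$. Hence $Q$ is also asymptotic to Eq.~(\ref{noise}). Together with Eq.~(\ref{signal}), this proves Eq.~(\ref{main}). \done

The shape of the resonance curve follows.

\begin{corollary}\label{cor}
Let $0<A<A_s$, put $N_\Omega=\ln(1/\Omega)/B$, and consider the sizes $1\le N\le\Omega^{-1/4}$. For each $\epsilon>0$, the following hold as $\Omega\to0$.
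\begin{enumerate}
\item[(a)] The minimum of $\Ro$ is $\asymp\Omega$, and it is attained at $N=N_\Omega+O(1)$. For $N\ge(2+\epsilon)N_\Omega$, $\Ro\sim16b^2N/[\pi(q_++q_-)]$.
\item[(b)] If $A>A_*$, then $\Ro\sim r_+N$ for $1\ll N\le(1-\epsilon)N_\Omega/2$. The maximum over $N\le N_\Omega$ is attained at $N\sim N_\Omega/2$, and its height is $\sim r_+N_\Omega/2$.
\item[(c)] If $A\le A_*$, then $\Ro\le Ce^{-N(B-\Delta)}$ for $N\le N_\Omega$. For $A<A_*$, the maximum over this range is attained at a size that stays bounded.
\end{enumerate}
\end{corollary}

\pf Equation (\ref{main}), with Eq.~(\ref{fixedN}) for bounded $N$, gives
\begin{equation}
\frac1{\Ro}\asymp
\begin{cases}
N^{-1}+e^{N(B-\Delta)}+\Omega e^{2NB}, & N\le N_\Omega,\\
N^{-1}+\Omega^{-2}e^{-NB}, & N\ge N_\Omega .
\end{cases}
\label{shape}
\end{equation}
The right side is $O(1/\Omega)$, and it has this order only when $N-N_\Omega$ is bounded. For $N\ge(2+\epsilon)N_\Omega$ we have $N\lambda/\Omega^2\to0$ and $w\to1/2$ in Eq.~(\ref{main}). This proves (a).

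Let $\Delta>B$. For $1\ll N\le(1+\epsilon)N_\Omega/2$, with $\epsilon<1$, both $\Omega/\lambda$ and $w$ tend to zero, so $\Ro\le(1+o(1))r_+N$. Equality holds asymptotically up to $(1-\epsilon)N_\Omega/2$, where the last two terms in the first line of Eq.~(\ref{shape}) are $o(1/N)$. Between $(1+\epsilon)N_\Omega/2$ and $N_\Omega$ we have $\Ro\le C\Omega^\epsilon$. This proves (b).

Part (c) follows from Eq.~(\ref{shape}), since $\Ro\asymp1$ at $N=1$. \done

The terms in Eq.~(\ref{shape}) have simple meanings. The term $1/N$ is intrawell noise. The term $e^{N(B-\Delta)}$ comes from rare jumps against the force, and $\Omega e^{2NB}$ comes from the random delay of the jump that follows each reversal. In case (b), this delay starts to spoil the output when it is about $\sqrt T$, up to logarithmic factors. When it becomes comparable to $T$, which is the usual time scale matching condition of SR, $\Ro$ is at its \emph{minimum}.

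\subsection{Dependence on coupling and noise}

Let $s_n=\rho_0(x^n)$. Integration by parts gives
\begin{equation}
\theta m(h)-h=m(h)-\rho_h(x^3),\qquad s_{n+4}=(n+1)Ds_n-(\theta-1)s_{n+2}.
\label{virial}
\end{equation}
The ordered phase is $\theta s_2>D$, or equivalently $s_4<s_2$. Concavity of $m$ gives $s_4\le3s_2^2$, and we also have $s_4\ge s_2^2$. It follows that $A_s>0$ for $D<\theta/3$, and that $A_s=0$ for $D\ge\theta$. Thus \emph{every} coupling $\theta>0$ admits both resonant regimes of Corollary~\ref{cor}.

On the other hand, for $h\ge0$, conditioning on $|x|$ and Jensen's inequality give $\rho_h(x^3)\ge m^3$. By Eq.~(\ref{virial}), $m<1$ at the maximizer in Eq.~(\ref{As}), so $A_s<\theta$. At a fixed amplitude, weakening the coupling therefore always leads into the regime of Theorem~\ref{thm1}.

We can now classify the four cases simulated in Ref.~\cite{GCM}, all of which have $A=0.05$.

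For $\theta=5.5$ and $D=1$, the variance under $\rho_h$ is at most $D/(\theta-1)=2/9$, since $W''\ge\theta-1$. The third cumulant is nonpositive for $h\ge0$. Hence $\theta m-h\ge m/3-m^3$, and $A_s\ge2/27>A$. This is the case in which SSSR was observed.

For $\theta=5.5$ and $D=2.5$, order would require $s_2>5/11$. Equation (\ref{virial}) would then give $s_4<5/11$, $s_6>15/11$ and $s_8<0$, which is impossible. So $A_s=0$. For $\theta=0.5$ and $D=1$ we also have $A_s=0$, since $D\ge\theta$. No SSSR was observed in these two cases.

The last case, $\theta=0.5$ and $D=0.2$, is ordered, as $D_c\approx0.26$ \cite{DZ,Cubero}. Expanding $m(h)$ to third order, with $s_2\approx0.49$, suggests $A_s\approx0.025<A$. This is a rough estimate and not a bound. It would account for the reported absence of SSSR, and Corollary~\ref{cor} shows that a smaller and slower force does produce the effect at these same values of $\theta$ and $D$.

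\section{Conclusions}
\label{concl}

We have determined where a slowly driven Desai--Zwanzig array shows system size stochastic resonance. A natural measure of the effect is the largest factor by which $\Ro$ can fall when units are added. As $\Omega\to0$, this factor stays bounded for $A>A_s(\theta,D)$, and it grows at least as $1/\Omega$ for $0<A<A_s(\theta,D)$. The subthreshold condition proposed in Ref.~\cite{Cubero} is thus both necessary and sufficient in this sense, apart from the boundary itself. Strong coupling is not required, and neither is the validity of linear response.

Inside the resonant region, Eq.~(\ref{main}) describes the rise, the collapse and the recovery of $\Ro$. The resonance maximum is only local, since larger arrays eventually exceed it. It lies at a bounded size for $A<A_*$, and near $\ln(1/\Omega)/2B$ for $A_*<A<A_s$.

The results are asymptotic in the driving frequency, and they concern the rectangular waveform. They do not exclude nonmonotonic features of bounded depth among small arrays when $A>A_s$. For $A<A_s$, they cover sizes up to $\Omega^{-1/4}$, far beyond the resonance. The marginal amplitude $A=A_s$, at which the barrier vanishes, remains open.

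\end{document}
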